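\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[subsection]
\newtheorem{Notation}[Definition]{Notation}

\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}

\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}

\theoremstyle{plain}
\newcommand{\thistheoremname}{}
\newtheorem*{genericthm*}{\thistheoremname}
\newenvironment{namedthm*}[1]
  {\renewcommand{\thistheoremname}{#1}%
   \begin{genericthm*}}
  {\end{genericthm*}}

\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Bimod}{\mathbf{Bimod}}
\newcommand{\Mult}{\mathbf{Mult}}
\newcommand{\FSS}{\mathbf{FSS2C}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\Cat}{\mathbf{Cat}}
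\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}

\title{A Direct Comparison of Multifusion Categories\\ and Finite Semisimple 2-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of D\'ecoppet's theorem that the 3-categories of multifusion categories and of finite semisimple 2-categories are equivalent. The universal property of the Karoubi envelope of a 2-category is replaced by an explicit formula and one elementary lemma about 1-categories.
\end{abstract}

\section*{Introduction}

Multifusion categories are the basic algebraic input for fully extended topological field theories in dimension three (see \cite{DSPS}). For this purpose, they are organized into a 3-category $\Mult$, whose 1-morphisms are bimodule categories. Douglas and Reutter \cite{DR} characterized the 2-categories of module categories over multifusion categories intrinsically, as the finite semisimple 2-categories. These form a 3-category $\FSS$, and D\'ecoppet \cite{D1} proved that $\Mult$ and $\FSS$ are equivalent. His proof rests on the 3-universal property of the Karoubi envelope of a 2-category, a construction due to \cite{DR} and \cite{GJF}. Completions of this kind also underlie the version over arbitrary fields in \cite{D2}, and the higher categorical version in \cite{KZ}. The universal property is the laborious part: one has to choose splittings, extend 2-functors, 2-natural transformations and modifications along them, and check that the choices are coherent (see the appendix of \cite{D1}, and \cite{Kam} for a detailed treatment). We show that this work can be avoided. No completion is constructed, and nothing is extended along a splitting.

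Section \ref{sec:condensations} recalls 2-condensations, and proves that a condensate of a 1-category is a category of modules over the associated monad. It follows that a 2-natural transformation which is invertible at a suitable object is invertible everywhere. Deducing invertibility from a single object is the method of Eilenberg \cite{Eil} and Watts \cite{Wat}.

In section \ref{sec:comparison}, we apply this to a transformation that requires no choices. Any linear 2-functor $F:\Mod(\cC)\rightarrow\Mod(\cD)$ comes with functors
$$F(\cN)\rightarrow Fun_{\cC}\big(Fun_{\cC}(\cN,\cC),F(\cC)\big),\qquad x\mapsto \big(g\mapsto F(g)x\big).$$
For $\cN=\cC$, this is visibly an equivalence, so it is one for every $\cN$. Hence, evaluation at $\cC$ has a left inverse. It also has a right inverse, given by the relative tensor product. This settles the comparison on $Hom$-2-categories, and the same two ingredients give essential surjectivity.

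\begin{namedthm*}{Theorem \ref{thm:main}}
The assignment $\cC\mapsto\Mod(\cC)$, where $\Mod(\cC)$ is the 2-category of finite semisimple right $\cC$-module categories, extends to a linear 3-functor
$$\Mod:\Mult\rightarrow\FSS,$$
and this 3-functor is an equivalence.
\end{namedthm*}

\noindent Besides general facts about higher categories, we quote the existence of $\Mult$, the fact that $\Mod(\cC)$ is finite semisimple, and the decomposition of objects into simple ones. The first two are needed to state the theorem. Unlike \cite{D1}, we do not use the classification of finite semisimple 2-categories given in theorem 1.4.9 of \cite{DR}, which is reproved along the way.

\section{2-Condensations of Categories}\label{sec:condensations}

\subsection{Definitions}

All 2-categories, 2-functors and 2-natural transformations are weak unless we say otherwise. We use three standard facts (see \cite{JY}), together with their linear versions. Every 2-category is equivalent to a strict one. A 2-functor is an equivalence if it is essentially surjective and induces equivalences on $Hom$-categories. A 2-natural transformation is an equivalence if all its components are.

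\begin{Notation}
Horizontal composition is written by juxtaposition, and vertical composition with a dot. For a 2-functor $F$ between strict 2-categories, we write $F_{g,h}:F(g)F(h)\cong F(gh)$ for the coherence isomorphisms. They satisfy a unit axiom, and
\begin{equation}\label{eq:F}
F_{gh,k}\cdot\big(F_{g,h}F(k)\big)=F_{g,hk}\cdot\big(F(g)F_{h,k}\big).
\end{equation}
A 2-natural transformation $t:F\Rightarrow F'$ has components $t_X$, and isomorphisms $t_h:F'(h)t_X\cong t_YF(h)$ natural in $h:X\rightarrow Y$. They satisfy a unit axiom and, for every $g:Y\rightarrow Z$,
\begin{equation}\label{eq:t}
t_{gh}\cdot\big(F'_{g,h}t_X\big)=\big(t_ZF_{g,h}\big)\cdot\big(t_gF(h)\big)\cdot\big(F'(g)t_h\big).
\end{equation}
\end{Notation}

The following notions come from \cite{GJF}.

\begin{Definition}
A 2-condensation of an object $P$ onto an object $X$ of a 2-category consists of 1-morphisms $f:P\rightarrow X$ and $g:X\rightarrow P$, and of 2-morphisms $\phi:fg\Rightarrow Id_X$ and $\gamma:Id_X\Rightarrow fg$ such that $\phi\cdot\gamma$ is the identity.

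A 2-condensation monad on $P$ is a 1-morphism $e:P\rightarrow P$ with an associative multiplication $\mu:ee\Rightarrow e$, and a coassociative section $\delta$ of $\mu$ that is a map of $(e,e)$-bimodules. No unit or counit is required. Every 2-condensation has an associated 2-condensation monad $(gf,\,g\phi f,\,g\gamma f)$, and a 2-condensation monad splits if it is isomorphic to one of this form.
\end{Definition}

A 2-functor carries a 2-condensation to a 2-condensation, and its coherence isomorphisms identify the image of the associated monad with the monad of the image.

\begin{Definition}
An object $P$ of a 2-category $\fC$ is dominant if there is a 2-condensation of $P$ onto every object of $\fC$.
\end{Definition}

Exchanging $f$ and $g$ shows that $P$ is then also dominant in $\fC^{1op}$, the 2-category obtained by reversing the 1-morphisms.

\subsection{Recovering a Condensate from Its Monad}

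Let $e$ be an endofunctor of a category $\cA$, equipped with an associative multiplication $\mu$. An $e$-module is an object $a$ with a morphism $\alpha:ea\rightarrow a$ such that $\alpha\cdot e(\alpha)=\alpha\cdot\mu_a$. The modules $(ea,\mu_a)$ are called free. We write $\cA_e$ for the full subcategory of the category of $e$-modules on the retracts of free modules.

The next lemma is a non-unital form of the well-known monadicity of separable functors, and the proof is the usual one (see \cite{Che}, and \cite{BGT} for non-unital Frobenius monads).

\begin{Lemma}\label{lem:modules}
Let $(f,g,\phi,\gamma)$ be a 2-condensation of a category $\cA$ onto an idempotent complete category $\cX$, and put $e=gf$ and $\mu=g\phi f$. Then
$$K:\cX\rightarrow\cA_e,\qquad x\mapsto\big(gx,\,g(\phi_x)\big)$$
is an equivalence.
\end{Lemma}
\begin{proof}
By the naturality of $\phi$, the formula defines a functor from $\cX$ to $e$-modules. It sends $fa$ to the free module on $a$. As every $x$ is a retract of $fgx$, it lands in $\cA_e$.

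Given $u:gx\rightarrow gy$, put $\bar u=\phi_y\cdot f(u)\cdot\gamma_x$. If $u=g(v)$, then $\bar u=v\cdot\phi_x\cdot\gamma_x=v$, so $K$ is faithful. If $u$ is a module map, then
$$g(\bar u)=g(\phi_y)\cdot e(u)\cdot g(\gamma_x)=u\cdot g(\phi_x)\cdot g(\gamma_x)=u,$$
so $K$ is full. Since $\cX$ is idempotent complete, the essential image of $K$ is therefore closed under retracts. It contains the free modules, so it is all of $\cA_e$.
\end{proof}

\begin{Remark}\label{rem:equivariant}
Suppose that the 2-condensation lives in the 2-category of right module categories over a monoidal category. The latter then acts on $\cA_e$, by equipping $a\otimes c$ with the action $e(a\otimes c)\cong (ea)\otimes c\rightarrow a\otimes c$. Because $g\phi$ is a module natural transformation, the module constraint of $g$ makes $K$ a module functor. Thus, $\cX$ is determined as a module category by the algebra $(e,\mu)$ of module endofunctors of $\cA$. This is a concrete case of the uniqueness of splittings in \cite{GJF}.
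\end{Remark}

That the value of a 2-functor on a condensate is determined in this way is an idea of \cite{GJF}. We only need it in the following weak form.

\begin{Corollary}\label{cor:detect}
Let $\fC$ be a strict 2-category with a dominant object $P$, and let $t:F\Rightarrow F'$ be a 2-natural transformation between 2-functors $\fC\rightarrow\Cat$ whose values are idempotent complete. If $t_P$ is an equivalence, then so is $t_X$ for every object $X$.
\end{Corollary}
\begin{proof}
Choose a 2-condensation $(f,g,\phi,\gamma)$ of $P$ onto $X$, and put $e=gf$. Applying lemma \ref{lem:modules} to its images under $F$ and $F'$ gives equivalences
$$K:F(X)\rightarrow F(P)_{F(e)},\qquad K':F'(X)\rightarrow F'(P)_{F'(e)}.$$
Write $\mu:F(e)F(e)\Rightarrow F(e)$ and $\rho:F(e)F(g)\Rightarrow F(g)$ for the transformations induced by $g\phi f$ and $g\phi$, and $\mu'$, $\rho'$ for their analogues for $F'$. Equation \eqref{eq:t} and the naturality of $t$ with respect to these two 2-morphisms give
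\begin{align*}
t_e\cdot(\mu' t_P)&=(t_P\mu)\cdot(t_eF(e))\cdot(F'(e)t_e),\\
t_g\cdot(\rho' t_X)&=(t_P\rho)\cdot(t_eF(g))\cdot(F'(e)t_g).
\end{align*}
The first equation says that the equivalence $t_P$, together with $t_e$, identifies $(F(e),\mu)$ with $(F'(e),\mu')$. So $T(a,\alpha)=(t_Pa,\,t_P(\alpha)\cdot(t_e)_a)$ defines an equivalence $T:F(P)_{F(e)}\rightarrow F'(P)_{F'(e)}$. The second says that $t_g$ is an isomorphism $K't_X\cong TK$. Hence, $t_X$ is an equivalence.
\end{proof}

\section{From Multifusion Categories to Finite Semisimple 2-Categories}\label{sec:comparison}

From now on, $\mathds{k}$ is an algebraically closed field of characteristic zero, and categories, functors, 2-categories and 2-functors are $\mathds{k}$-linear. A multifusion category is a finite semisimple rigid monoidal category. We allow the zero category, which corresponds to the zero 2-category. For module categories, we refer to chapter 7 of \cite{EGNO}. In particular, a module functor is invertible as soon as its underlying functor is an equivalence.

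\subsection{Finite Semisimple 2-Categories}

We use the definition of \cite{D1}. The original one in \cite{DR} splits separable monads instead of 2-condensation monads, and the two agree by theorem 3.3.3 of \cite{GJF} (theorem 3.1.7 in later versions).

\begin{Definition}
A 2-category is finite semisimple if:
\begin{enumerate}
\item Its $Hom$-categories are finite semisimple, and its 1-morphisms have left and right adjoints;
\item It has finite direct sums of objects, and its 2-condensation monads split;
\item Up to equivalence, it has finitely many simple objects, that is, objects $X$ such that $Id_X$ is simple.
\end{enumerate}
\end{Definition}

These conditions are preserved by equivalences, and by reversing 1-morphisms. The first implies that every endomorphism category is multifusion. We need two results from section 1.4 of \cite{DR}, the first of which is theorem 1.4.8 there.

\begin{Theorem}[\cite{DR}]\label{thm:DR}
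\leavevmode
\begin{enumerate}
\item For a multifusion category $\cC$, the strict 2-category $\Mod(\cC)$ of finite semisimple right $\cC$-module categories, module functors, and module natural transformations is finite semisimple.
\item Every object of a finite semisimple 2-category is a finite direct sum of simple objects.
\end{enumerate}
\end{Theorem}

Dominant objects are supplied by familiar arguments (compare \cite{DR} and \cite{D2}).

\begin{Lemma}\label{lem:dominant}
The regular module $\cC$ is dominant in $\Mod(\cC)$, and every finite semisimple 2-category has a dominant object.
\end{Lemma}
\begin{proof}
Given $\cN$ in $\Mod(\cC)$, pick an object $n$ having every simple object of $\cN$ as a summand. Let $f=n\otimes(-):\cC\rightarrow\cN$, and let $g$ be its right adjoint in $\Mod(\cC)$, with counit $\phi$. By a triangle identity, $\phi$ is a split epimorphism at $f(\mathds{1})\cong n$, hence at every simple object, hence at every object. So $\phi$ is an epimorphism in the semisimple category $End_{\Mod(\cC)}(\cN)$, and it has a section $\gamma$.

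In a finite semisimple 2-category, let $P$ be the direct sum of one simple object from each equivalence class. Decomposing an object $X$ into simple objects gives $Id_X\cong\bigoplus_if_ig_i$ for some $f_i:P\rightarrow X$ and $g_i:X\rightarrow P$. Thus, $Id_X$ is a summand of $(\bigoplus_if_i)(\bigoplus_ig_i)$.
\end{proof}

\subsection{Recovering a 2-Functor from One Value}

Let $\fC$ be a strict finite semisimple 2-category with a dominant object $P$, put $\cE=End_{\fC}(P)$, and let $\cD$ be a multifusion category. We write $Fun(\fC,\Mod(\cD))$ for the 2-category of 2-functors, and $\Bimod(\cE,\cD)$ for the 2-category of finite semisimple $(\cE,\cD)$-bimodule categories.

A bimodule category is an object of $\Mod(\cD)$ on which $\cE$ acts by $\cD$-module functors. Therefore, as in \cite{Fem} and \cite{D1}, evaluation at $P$ is a 2-functor
$$R:Fun(\fC,\Mod(\cD))\rightarrow\Bimod(\cE,\cD),\qquad F\mapsto F(P).$$
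Here, $c\in\cE$ acts by $F(c)$, and $R(t)$ is $t_P$ with the $\cE$-module constraints $t_c$.

In the other direction, $Hom_{\fC}(X,P)$ is a strict left $\cE$-module category under composition. For a bimodule category $\cM$, we consider the category of left $\cE$-module functors
$$\Psi(\cM)(X)=Fun_{\cE}\big(Hom_{\fC}(X,P),\cM\big),$$
on which $\cD$ acts through $\cM$. It is finite semisimple by theorem \ref{thm:DR}, applied to $\cE$ with the reversed tensor product. It is strictly 2-functorial in $X$ by precomposition and in $\cM$ by postcomposition, and these operations commute. We obtain a 2-functor
$$\Psi:\Bimod(\cE,\cD)\rightarrow Fun(\fC,\Mod(\cD)),$$
given by the usual formula for a right Kan extension.

\begin{Proposition}\label{prop:eta}
The functors
$$\eta_{F,X}:F(X)\rightarrow Fun_{\cE}\big(Hom_{\fC}(X,P),F(P)\big),\qquad x\mapsto\big(g\mapsto F(g)x\big)$$
are equivalences, and they form a 2-natural equivalence $\eta:Id\Rightarrow\Psi R$.
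\end{Proposition}
\begin{proof}
The coherence data of $\eta$ are those of its arguments, as we spell out in the first three steps. Below, $c$ and $c'$ are objects of $\cE$, and $g$ is a 1-morphism with target $P$. The isomorphisms $F_{g,h}$ and $t_g$ are 2-morphisms of $\Mod(\cD)$, natural in their subscripts, so the transformations that they define below are natural and compatible with the action of $\cD$.

Firstly, fix $F$ and $X$. The isomorphisms $F_{c,g}:F(c)F(g)x\cong F(cg)x$ make $\eta_{F,X}(x)$ an $\cE$-module functor, by \eqref{eq:F} for $(c,c',g)$ and the unit axiom. The constraints $F(g)(x\otimes d)\cong (F(g)x)\otimes d$ are natural in $g$ and commute with $F_{c,g}$, so they make $\eta_{F,X}$ a $\cD$-module functor.

Secondly, let $h:X\rightarrow Y$. The isomorphisms $F_{g,h}:F(g)F(h)x\cong F(gh)x$ are compatible with the action of $\cE$ by \eqref{eq:F} for $(c,g,h)$, and so they define
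$$\eta_{F,Y}\,F(h)\cong\Psi(RF)(h)\,\eta_{F,X}.$$
These respect composition by \eqref{eq:F} for $(g,h,k)$, and identities by the unit axiom. Thus, $\eta_F:F\Rightarrow\Psi(RF)$ is a 2-natural transformation.

Thirdly, let $t:F\Rightarrow F'$. The isomorphisms $t_g:F'(g)t_Xx\cong t_PF(g)x$ are compatible with the action of $\cE$ by \eqref{eq:t} for $(c,g)$. By \eqref{eq:t} for $(g,h)$, they form an invertible modification
$$\eta_{F'}\,t\cong\Psi(Rt)\,\eta_F.$$
These respect composites and identities, because $(t't)_g=(t'_Pt_g)\cdot(t'_gt_X)$ and $(Id_F)_g$ is the identity. Their naturality with respect to a modification $\lambda:t\Rrightarrow s$ is the equation $(\lambda_PF(g))\cdot t_g=s_g\cdot(F'(g)\lambda_X)$, which is the modification axiom. Thus, $\eta:Id\Rightarrow\Psi R$ is a 2-natural transformation.

Finally, $\eta_{F,P}:F(P)\rightarrow Fun_{\cE}(\cE,F(P))$ sends $x$ to $(-)\otimes x$. This is an equivalence, with inverse given by evaluation at the monoidal unit. By corollary \ref{cor:detect}, every $\eta_{F,X}$ is an equivalence. Hence, so is every $\eta_F$, and so is $\eta$.
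\end{proof}

\subsection{The Equivalence of 3-Categories}

Let $\FSS$ be the 3-category of finite semisimple 2-categories, 2-functors, 2-natural transformations, and modifications. Let $\Mult$ be the 3-category of multifusion categories, constructed in \cite{Sch} (see also \cite{DSPS} and \cite{D1}). Its $Hom$-2-categories are $Hom_{\Mult}(\cC,\cD)=\Bimod(\cC,\cD)$, its identity 1-morphisms are the regular bimodules, and its composition is the relative Deligne tensor product. By construction, the left action on a composite $\cN\boxtimes_{\cC}\cM$ is obtained by applying the 2-functor $(-)\boxtimes_{\cC}\cM$ to the left action on $\cN$. We need nothing else about this product.

\begin{Theorem}\label{thm:main}
The assignment $\cC\mapsto\Mod(\cC)$ extends to a linear 3-functor $\Mod:\Mult\rightarrow\FSS$, and this 3-functor is an equivalence.
\end{Theorem}
\begin{proof}
A finite semisimple category carries an essentially unique action of $\Vect$, so we may identify $\Bimod(\Vect,\cC)$ with $\Mod(\cC)$. As in \cite{D1}, we take $\Mod$ to be the representable 3-functor $Hom_{\Mult}(\Vect,-)$, which lands in $\FSS$ by theorem \ref{thm:DR}. On $Hom$-2-categories, it is given by
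$$\Phi:\Bimod(\cC,\cD)\rightarrow Fun(\Mod(\cC),\Mod(\cD)),\qquad\cM\mapsto(-)\boxtimes_{\cC}\cM.$$
To be an equivalence in the sense of \cite{GPS} means that every $\Phi$ is an equivalence, and that $\Mod$ is essentially surjective.

For the first point, take $\fC=\Mod(\cC)$ and $P=\cC$, which is dominant by lemma \ref{lem:dominant}. We identify $\cC$ with $\cE=End_{\fC}(P)$ through the monoidal equivalence $c\mapsto c\otimes(-)$. Then $R\Phi(\cM)$ is $\cC\boxtimes_{\cC}\cM$, with the left action induced from the first factor. In other words, $R\Phi$ is composition with an identity 1-morphism of $\Mult$, and the unitor gives $R\Phi\simeq Id$. On the other hand, $\Psi R\simeq Id$ by proposition \ref{prop:eta}. It follows that
$$\Phi\simeq\Psi R\Phi\simeq\Psi,\qquad\text{whence}\qquad\Phi R\simeq\Psi R\simeq Id.$$
So $\Phi$ is an equivalence, with inverse $R$.

For the second point, let $\fC$ be a finite semisimple 2-category, which we may assume to be strict. Choose a dominant object $P$ using lemma \ref{lem:dominant}, and let $\cE$ be the multifusion category $End_{\fC}(P)$. We claim that
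$$H=Hom_{\fC}(P,-):\fC\rightarrow\Mod(\cE)$$
is an equivalence. Given an object $Y$, apply proposition \ref{prop:eta} to $\fC^{1op}$, with $\cD=\Vect$ and $F=Hom_{\fC}(-,Y)$. Left modules become right modules, and we find that
$$Hom_{\fC}(X,Y)\rightarrow Fun_{\cE}(H(X),H(Y)),\qquad x\mapsto(g\mapsto xg)$$
is an equivalence for every $X$. This is the functor induced by $H$ on $Hom$-categories.

It remains to show that every $\cN$ in $\Mod(\cE)$ is in the essential image of $H$. By lemma \ref{lem:dominant}, there is a 2-condensation of $\cE=H(P)$ onto $\cN$. Let $e$ be its monad. As $H$ induces a monoidal equivalence $End(P)\simeq End(H(P))$, there is a 2-condensation monad on $P$ whose image is isomorphic to $e$. It splits in $\fC$, through a 2-condensation of $P$ onto some object $X$. Applying $H$ gives a 2-condensation of $\cE$ onto $H(X)$, whose monad is again isomorphic to $e$. By lemma \ref{lem:modules} and remark \ref{rem:equivariant}, we have $H(X)\simeq\cE_e\simeq\cN$ as right $\cE$-module categories.
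\end{proof}

\begin{Remark}
The equivalence $\Phi\simeq\Psi$ obtained in the proof reads
$$\cN\boxtimes_{\cC}\cM\simeq Fun_{\cC}\big(Fun_{\cC}(\cN,\cC),\cM\big).$$
This is the known description of the relative tensor product as a category of module functors (see \cite{ENO} and section 2.4 of \cite{DSPS}). Here, it comes out of the argument, together with its 2-naturality in both variables.
\end{Remark}

\end{document}
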